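# A SHORT PROOF OF SIMULTANEOUS ADAPTATION TO THE MARGIN AND TO COMPLEXITY

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of Lecué's oracle inequality for aggregated classifiers and of his theorem that exponential weighting attains the rate $n^{-\kappa/(2\kappa+\rho-1)}$ without knowledge of the margin parameter $\kappa$ or the complexity $\rho$. Tsybakov's bound for empirical risk minimizers, which the original argument quotes, is proved as well. We take expectations before localizing. One exponential moment and one geometric sum then suffice, and no tail bound, peeling or theorem on empirical processes is needed.

**1. Introduction.** Consider a random pair $(X,Y)$ with law $\pi$ on $\mathcal X\times\{-1,1\}$ and a sample $D_n=((X_i,Y_i))_{i\le n}$ of independent copies of it. Write $P^X$ for the law of $X$ and $\eta(x)=\mathbb P(Y=1\mid X=x)$. The *risk* and the *empirical risk* of a *prediction rule* $f:\mathcal X\to\{-1,1\}$ are

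$$R(f)=\mathbb P(Y\ne f(X)),\qquad R_n(f)=\frac1n\sum_{i=1}^n\mathbb 1_{(Y_i\ne f(X_i))}.$$

Let $f^*=\operatorname{sign}(2\eta-1)$ be the *Bayes rule*, with $\operatorname{sign}(0)=1$, and let $R^*=R(f^*)$. Conditioning on $X$ gives

$$R(f)-R^*=\mathbb E\big[|2\eta(X)-1|\,\mathbb 1_{(f(X)\ne f^*(X))}\big].\tag{1.1}$$

For real-valued $f$, $R(f)$ stands for $R(\operatorname{sign}f)$. All sets, functions and data-dependent choices are taken to be measurable.

Mammen and Tsybakov [11] and Tsybakov [13] found that the optimal rate for the excess risk is $n^{-\kappa/(2\kappa+\rho-1)}$, where $\kappa$ is a margin parameter and $\rho$ an entropy exponent. Lecué [9] proved that an aggregate with exponential weights attains this rate when both are unknown. His result consists of an oracle inequality ([9], Theorem 2.3) and the adaptive bound derived from it ([9], Theorem 3.1). The derivation also needs the rate of empirical risk minimization (ERM) over a net, which is quoted from [13].

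In [9], the oracle inequality comes from Bernstein's inequality, a union bound and a lengthy integration of the tail. Lecué [8] shortened this computation and improved the remainder. For ERM, Blanchard and Massart [4] gave a short proof which combines the same tools with convex conjugation. PAC-Bayesian and information-theoretic proofs work with exponential moments in place of tails; see Catoni [5], Alquier [1], van Erven et al. [14] and Wu et al. [15].

The quoted rate is the harder ingredient. Tsybakov [13] deduces it from empirical process theory. Massart and Nédélec [12] apply Talagrand's inequality to a weighted empirical process and use a maximal inequality under bracketing. Grünwald and Mehta [7] simplify the localization, but still use both of these inequalities. Zhivotovskiy [16] has an elementary argument with peeling and brackets of a single size. Under the present assumptions alone, it gives the exponent $\kappa/(2\kappa+\kappa\rho-1)$, which is too small when $\kappa>1$.

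The aim of this paper is to prove both theorems of [9] from first principles, including the quoted rate. Peeling and weighted processes are used because the distance from an estimator to $f^*$ is random. We work only with its expectation, which is a number, and let the parameters of the proof depend on it or on the expected excess risk. For the oracle inequality, this leaves a linear inequality to solve. For ERM, it allows a chain of brackets to jump to $f^*$ at a nonrandom level. The saving is modest in the first case. In the second, it removes the concentration inequality, the peeling and the maximal inequality under bracketing.

The ingredients have precedents. Lemma 4.1 is the standard exponential moment bound that underlies [1, 5, 14, 15]. Chaining with brackets of sets goes back to Dudley [6], and keeping only their lower ends is a familiar device (see, e.g., [16]). Chaining at a random index appears in Audibert and Bousquet [3] and Asadi, Abbe and Verdú [2]. The closest idea is that of Liu [10], who avoids peeling for sub-Gaussian processes by stopping an entropy integral at a root mean square distance. Our contribution is a direct argument of this kind for classification under bracketing, in which one lemma handles both estimation and aggregation. The rates are not new.

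Section 2 states the oracle inequality, and Section 3 the adaptation theorem. Section 4 contains all the proofs.

**2. Oracle inequalities.** Fix $M\ge2$ prediction rules $f_1,\dots,f_M$. An *aggregate* is a convex combination $\tilde f_n=\sum_jw_jf_j$ whose weights depend on $D_n$. We consider aggregates such that

$$\sum_{j=1}^Mw_jR_n(f_j)\le\min_jR_n(f_j)+\frac{\log M}{2n}.\tag{2.1}$$

The empirical hinge risk $A_n(f)=n^{-1}\sum_i(1-Y_if(X_i))_+$ satisfies $A_n(\tilde f_n)=2\sum_jw_jR_n(f_j)$. Hence (2.1) is exactly the hypothesis $A_n(\tilde f_n)\le\min_jA_n(f_j)+(\log M)/n$ of [9]. It clearly holds for ERM. The other main example is the following one, from [9].

PROPOSITION 2.1. *Condition (2.1) holds for the exponential weights*

$$w_j=\frac{\exp(-2nR_n(f_j))}{\sum_{k=1}^M\exp(-2nR_n(f_k))}.\tag{2.2}$$

ASSUMPTION (MA1)($\kappa$) [*Margin assumption*]. The constants $1\le\kappa<\infty$ and $c>0$ are such that every prediction rule $f$ satisfies

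$$\mathbb E|f(X)-f^*(X)|\le c\,(R(f)-R^*)^{1/\kappa}.$$

THEOREM 2.2. *Assume* (MA1)($\kappa$), *and let $\tilde f_n$ be an aggregate satisfying (2.1). For all $n\ge1$, $M\ge2$ and $\theta>0$,*

$$\mathbb E[R(\tilde f_n)-R^*]\le(1+\theta)\Big\{2\min_j(R(f_j)-R^*)+\Big(3+c+\frac c\theta\Big)\Big(\frac{\log M}{n}\Big)^{\kappa/(2\kappa-1)}\Big\}.\tag{2.3}$$

*In particular, with $C_0=5+3c$,*

$$\mathbb E[R(\tilde f_n)-R^*]\le\Big(1+\frac2{\log^{1/4}M}\Big)\Big\{2\min_j(R(f_j)-R^*)+C_0\frac{\log^{7/4}M}{n^{\kappa/(2\kappa-1)}}\Big\}.\tag{2.4}$$

REMARK 2.1. Inequality (2.4) is Theorem 2.3 of [9], without the hypothesis $M\ge an^b$ made there. The particular value of $C_0$ offered in [9] is recovered in Remark 4.1. A remainder of the order given in (2.3) was obtained in [8].

REMARK 2.2. The results of [9] on support vector machines combine (2.4) with bounds of Steinwart and Scovel. We do not revisit these applications.

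**3. Adaptation to the margin and to complexity.** Let $\mathcal X=\mathbb R^d$. For subsets $G,G'$ of $\mathcal X$, put $f_G=2\mathbb 1_G-1$ and

$$d_\Delta(G,G')=P^X(G\Delta G'),\qquad d_{\Delta,e}(G,G')=\frac1n\sum_{i=1}^n\mathbb 1_{(X_i\in G\Delta G')}.$$

A *$\delta$-bracket* is a pair of sets $G_-\subseteq G_+$ with $P^X(G_+\setminus G_-)\le\delta$. It *contains* $G$ if $G_-\subseteq G\subseteq G_+$. A class of sets has *complexity bound* $\rho$, with constant $A$, if for every $0<\delta\le1$ it is covered by at most $\exp(A\delta^{-\rho})$ nonrandom $\delta$-brackets.

ASSUMPTION (A1) [*Complexity assumption*]. Let $0<\rho_{\min}<\rho_{\max}<1$. The classes $\mathcal G_\rho$, $\rho\in[\rho_{\min},\rho_{\max}]$, increase with $\rho$, and $\mathcal G_\rho$ has complexity bound $\rho$. The integers $N(n)$ satisfy $A_0'n^{b'}\le N(n)\le A_0n^b$ for positive constants $A_0,A_0',b,b'$, and

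$$\rho_{n,j}=\rho_{\min}+\frac{j}{N(n)}(\rho_{\max}-\rho_{\min}),\qquad j=0,\dots,N(n).$$

For each $n$ and $j$, we are given a class $\mathcal N_n^j$, possibly depending on $D_n$, such that:

(i) $\mathcal N_n^j$ is a net on $\mathcal G_{\rho_{n,j}}$, for $d_\Delta$ or for $d_{\Delta,e}$, of radius at most $\bar a\,n^{-1/(1+\rho_{n,j})}$;

(ii) $\mathcal N_n^j$ has complexity bound $\rho_{n,j}$, with constant $A$.

The classifier of [9] is built in two stages. Fix $a>0$, and put $l=\lceil an/\log n\rceil$ and $m=n-l$. On the first $m$ observations, let $\hat f_m^j$ minimize $R_m$ over $\{f_G:G\in\mathcal N_m^j\}$. On the last $l$ observations, compute the exponential weights (2.2) of these rules, with $l$ in place of $n$. Denoting them by $w_j^{(l)}$, set

$$\tilde f_n=\sum_{j=0}^{N(m)}w_j^{(l)}\hat f_m^j.\tag{3.1}$$

For the finitely many $n$ at which this split is not defined, any classifier may be used. Let $\mathcal P_{\kappa,\rho}$ be the set of laws which satisfy (MA1)($\kappa$) and for which $G^*=\{\eta>1/2\}$ belongs to $\mathcal G_\rho$.

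THEOREM 3.1 ([9], Theorem 3.1). *Under* (A1), *for every $1\le\kappa<\infty$ and $\rho\in[\rho_{\min},\rho_{\max}]$, the classifier (3.1) satisfies*

$$\sup_{\pi\in\mathcal P_{\kappa,\rho}}\mathbb E[R(\tilde f_n)-R^*]\le C\,n^{-\kappa/(2\kappa+\rho-1)}\qquad\forall n\ge1.$$

*The constant $C$ depends only on $\kappa$, $c$, $a$ and the constants in* (A1).

REMARK 3.1. Two conventions are implicit in [9]. First, $c$, $A$ and $\bar a$ are common to all the laws considered. Second, the brackets in (ii) do not depend on the sample, which is automatic if the net is nonrandom or lies in $\mathcal G_{\rho_{n,j}}$. The second convention cannot be dropped. For nonatomic $P^X$, the subsets of $\{X_1,\dots,X_n\}$ form an empirical net of radius zero inside one random bracket of size zero, yet all the corresponding rules equal $-1$ almost everywhere.

The next proposition is a version of Tsybakov's bound [13], and takes the place of the citation in [9].

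PROPOSITION 3.2. *Assume* (MA1)($\kappa$). *Let $\hat f=f_{\hat G}$, where $\hat G$ is chosen, using $D_n$, from a class with complexity bound $\rho\in(0,1)$ and constant $A$. Suppose that $\mathbb E[R_n(\hat f)]\le R^*+Bn^{-1/(1+\rho)}$ for some $B\ge0$. Then*

$$\mathbb E[R(\hat f)-R^*]\le(1+c)\,C_1^2\,n^{-\kappa/(2\kappa+\rho-1)},\qquad C_1=B+1+\frac{3+2A}{1-2^{-(1-\rho)/2}}.$$

**4. Proofs.** For a function $g$ on $\mathcal X\times\{-1,1\}$, write $Pg=\int g\,d\pi$ and $P_ng=n^{-1}\sum_ig(X_i,Y_i)$.

LEMMA 4.1. *Let $\Phi$ be a fixed set of at most $e^H$ functions with values in $[-1,1]$. Let $\hat g$ be a random element of $\Phi$, with arbitrary dependence on the sample. For every number $0<t\le1$,*

$$\mathbb E[(P-P_n)\hat g]\le t\,\mathbb E[P|\hat g|]+\frac H{nt}.$$

PROOF. Since $e^u\le1+u+u^2$ for $|u|\le1$, each $g\in\Phi$ satisfies $Pe^{-tg}\le\exp(-tPg+t^2P|g|)$. By independence, $S_g=nt\{(P-P_n)g-tP|g|\}$ satisfies $\mathbb Ee^{S_g}\le1$. Jensen's inequality gives $\exp(\mathbb ES_{\hat g})\le\mathbb Ee^{S_{\hat g}}\le\sum_{g\in\Phi}\mathbb Ee^{S_g}\le e^H$. □

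Given a random prediction rule $\hat f$, let $\hat\ell(x,y)=\mathbb 1_{(y\ne\hat f(x))}$ and $\ell^*(x,y)=\mathbb 1_{(y\ne f^*(x))}$. We attach to $\hat f$ two nonrandom numbers in $[0,1]$,

$$r=\mathbb E[R(\hat f)]-R^*,\qquad v=\mathbb E[P|\hat\ell-\ell^*|].$$

They satisfy

$$r=\mathbb E[R_n(\hat f)]-R^*+\mathbb E[(P-P_n)(\hat\ell-\ell^*)],\qquad v\le\frac c2\,r^{1/\kappa}.\tag{4.1}$$

The identity holds because $\mathbb E[(P-P_n)\ell^*]=0$. The inequality follows from $|\hat\ell-\ell^*|=|\hat f-f^*|/2$, the margin assumption and the concavity of $x\mapsto x^{1/\kappa}$.

PROOF OF PROPOSITION 2.1. Keeping only the largest term in the denominator of (2.2) gives $2n\{R_n(f_j)-\min_kR_n(f_k)\}\le\log(1/w_j)$. Average with the weights $w_j$ and use $\sum_jw_j\log(1/w_j)\le\log M$. □

PROOF OF THEOREM 2.2. Put $L=\log M$, $\psi=(L/n)^{\kappa/(2\kappa-1)}$ and $r_0=\min_jR(f_j)-R^*$. Given the sample, let $\hat f$ equal $f_j$ with probability $w_j$. Wherever $\operatorname{sign}\tilde f_n\ne f^*$, the rules that disagree with $f^*$ carry weight at least $1/2$. By (1.1), therefore, $\mathbb E[R(\tilde f_n)-R^*]\le2r$.

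If $r\le\psi$, then (2.3) follows. Otherwise $L/n=\psi^{2-1/\kappa}\le\psi r^{1-1/\kappa}\le\psi$. Apply Lemma 4.1 to $\hat\ell-\ell^*$ with

$$t=\frac{r^{1-1/\kappa}}D,\qquad D=1+\frac{c(1+\theta)}{2\theta}.$$

Together with (2.1) and (4.1), this gives

$$r\le r_0+\frac L{2n}+tv+\frac L{nt}\le r_0+\frac\psi2+\frac\theta{1+\theta}\,r+D\psi.$$

Thus $2r\le(1+\theta)\{2r_0+(2D+1)\psi\}$, which is (2.3).

Taking $\theta=2L^{-1/4}$ and writing $\beta=\kappa/(2\kappa-1)$, we obtain (2.4) with the constant

$$(3+c)L^{\beta-7/4}+(c/2)L^{\beta-3/2}.\tag{4.2}$$

Here $1/2<\beta\le1$, and $L\ge\log2$ implies $L^{-s}\le1.6$ for $0\le s\le5/4$. So (4.2) is at most $5+3c$. □

PROOF OF PROPOSITION 3.2. Put $\varepsilon=n^{-1/(1+\rho)}$, $q=(1-\rho)/2$ and $\delta_k=2^k\varepsilon$. Let $K\ge1$ be the least integer such that $\delta_K\ge v$. Then $K$ is nonrandom, and $\delta_k\le\varepsilon\vee v\le1$ for $0\le k<K$.

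To a $\delta$-bracket $(G_-,G_+)$ associate the function

$$g(x,y)=\mathbb 1_{(y=1,\ x\notin G_+)}+\mathbb 1_{(y=-1,\ x\in G_-)}.$$

If the bracket contains $\hat G$, then $0\le g\le\hat\ell$ and $P(\hat\ell-g)\le\delta$. For $k<K$, the $\delta_k$-brackets thus give a fixed list of at most $\exp(A\delta_k^{-\rho})$ indicator functions, one of which satisfies

$$P_ng\le P_n\hat\ell\qquad\text{and}\qquad P|\hat\ell-g|\le\delta_k.$$

Let $g_k$ be the first such function in the list, and end the chain with $g_K=\ell^*$. By the choice of $K$, the bound $\mathbb E[P|\hat\ell-g_k|]\le\delta_k$ holds for $k=K$ as well. Now write

$$\hat\ell-\ell^*=(\hat\ell-g_0)+\sum_{k<K}(g_k-g_{k+1}).$$

For the first term, $(P-P_n)(\hat\ell-g_0)\le\varepsilon$. The link $g_k-g_{k+1}$ lies in a fixed set of at most $\exp(2A\delta_k^{-\rho})$ functions, and $\mathbb E[P|g_k-g_{k+1}|]\le3\delta_k$. Lemma 4.1, with $t=(n\delta_k^{1+\rho})^{-1/2}\le1$, gives

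$$\mathbb E[(P-P_n)(g_k-g_{k+1})]\le(3+2A)\,n^{-1/2}\delta_k^{\,q}.$$

Sum this geometric progression and use (4.1). Since $\varepsilon=n^{-1/2}\varepsilon^q$, we get

$$r\le(B+1)\varepsilon+\frac{3+2A}{1-2^{-q}}\,n^{-1/2}(\varepsilon\vee v)^q\le C_1n^{-1/2}(\varepsilon\vee v)^q.$$

If $v\le\varepsilon$, then $r\le C_1\varepsilon\le C_1n^{-\kappa/(2\kappa+\rho-1)}$, because $(\kappa-1)(1-\rho)\ge0$. If $v>\varepsilon$, then (4.1) gives $r>0$ and

$$r^{1-q/\kappa}\le C_1(1+c)^q\,n^{-1/2}.$$

Raising this to the power $2\kappa/(2\kappa+\rho-1)\le2$ completes the proof. □

PROOF OF THEOREM 3.1. Below, $C$ denotes constants with the dependence allowed in the statement. The excess risk is at most $1$, so we may assume that $n$ is large enough for $m\ge n/2$. Fix $\pi\in\mathcal P_{\kappa,\rho}$, and let $\rho'=\rho_{m,j}$ be the smallest grid point with $\rho'\ge\rho$. Then $G^*\in\mathcal G_{\rho'}$. Also $f_{G^*}=f^*$ almost everywhere, by (1.1) and (MA1)($\kappa$).

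Choose $G_0\in\mathcal N_m^j$ within $\bar am^{-1/(1+\rho')}$ of $G^*$. With $d_{\Delta,e}$ computed on the first $m$ observations, we have almost surely

$$R_m(\hat f_m^j)\le R_m(f_{G_0})\le R_m(f^*)+d_{\Delta,e}(G_0,G^*).$$

The last term has expectation at most $Cm^{-1/(1+\rho')}$. This is immediate for a $d_{\Delta,e}$-net and for a nonrandom $d_\Delta$-net; Remark 4.2 covers a random $d_\Delta$-net. The constant of Proposition 3.2 is bounded for $\rho'\le\rho_{\max}$, so

$$\mathbb E[R(\hat f_m^j)-R^*]\le Cm^{-\kappa/(2\kappa+\rho'-1)}\le Cn^{-\kappa/(2\kappa+\rho-1)}.$$

For the second inequality, the two exponents differ by at most $\rho'-\rho\le1/N(m)$, and $m^{1/N(m)}$ is bounded.

Apply (2.3) with $\theta=1$, conditionally on the first $m$ observations, and take expectations:

$$\mathbb E[R(\tilde f_n)-R^*]\le4\,\mathbb E[R(\hat f_m^j)-R^*]+(6+4c)\Big(\frac{\log(N(m)+1)}{l}\Big)^{\kappa/(2\kappa-1)}.$$

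The last term is at most $C(n^{-1}\log^2n)^{\kappa/(2\kappa-1)}$. Since $\rho\ge\rho_{\min}>0$, this is at most $Cn^{-\kappa/(2\kappa+\rho-1)}$. □

The two remaining remarks serve only to cover the exact wording of [9].

REMARK 4.1. For $M\ge an^b$, with $a\ge1$ and $b>0$, the value suggested in [9] for the constant in (2.4) is

$$C_0'=10+ca^{-1/(2b)}+a^{-1/b}\exp\big[\big(b(8c/6)^2\big)\vee\big(((8c/3)\vee1)/b\big)^2\big].$$

It is at least (4.2). Indeed, if $\log a\ge c^2$, then $c\le L^{1/2}$ and (4.2) is at most $4.5\times1.6<10$. If $\log a<c^2$, the last term of $C_0'$ is at least

$$\exp\Big\{c^2\Big[\Big(\frac{16b}9\vee\frac{64}{9b^2}\Big)-\frac1b\Big]\Big\}\ge e^{c^2},$$

as one sees by separating $b\le2$ from $b\ge2$. Then $C_0'\ge11+c^2\ge5+3c$.

REMARK 4.2. Suppose that, in the proof of Theorem 3.1, $G_0$ is random and $d_\Delta(G_0,G^*)\le\bar a\varepsilon$, where $\varepsilon=m^{-1/(1+\rho')}$. Take from (A1)(ii) an $\varepsilon$-bracket containing $G_0$, and let $u$ be the indicator of $(G_-\Delta G^*)\cup(G_+\setminus G_-)$. This set equals $(G_0\Delta G^*)\cup(G_+\setminus G_-)$, so $Pu\le(\bar a+1)\varepsilon$. Lemma 4.1, applied to $-u$ with $t=1$ and $H=A\varepsilon^{-\rho'}=Am\varepsilon$, gives the required bound

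$$\mathbb E[d_{\Delta,e}(G_0,G^*)]\le\mathbb E[P_mu]\le(2\bar a+2+A)\,\varepsilon.$$
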